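\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\trid}{\triangleright}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{claim}{Claim}

\begin{document}

\title[Twisted homogeneous racks]{On twisted homogeneous racks associated
with the finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

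\subjclass[2020]{16T05; 20D05; 20E45}

\begin{abstract}
The classification of pointed Hopf algebras leads to the open problem of
determining the finite simple racks of type D. We treat the twisted
homogeneous racks of class $(L,t,\theta)$, where $L$ is any non-abelian
finite simple group. For $t\geq 3$ and every $\theta$ we give a necessary
and sufficient condition, which can be checked inside $\Aut L$. For all
$t\geq 2$ we list the racks that are not of type D when $\theta$ is inner,
and when $L$ is alternating or sporadic.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{The context}

A finite rack is \emph{of type D} if it has a decomposable subrack
$R\sqcup S$ with $r\trid(s\trid(r\trid s))\neq s$ for some $r\in R$,
$s\in S$. If a conjugacy class of a finite group is of type D, then every
complex Yetter--Drinfeld module supported on it has an infinite-dimensional
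Nichols algebra; this is \cite[Th. 3.6]{AFGV}, a consequence of \cite{HS}.
The property lifts along surjections of racks, and \cite[Question 3]{AFGV}
asks for all simple racks of type D.

Apart from permutation racks, a finite simple rack is affine, or a (twisted)
conjugacy class of a non-abelian simple group $L$, or a twisted homogeneous
rack over a power $L^t$ with $t\geq 2$ \cite{AG,J}. We deal with the last
family. Its study was begun by Andruskiewitsch, Fantino, Garc\'\i a and
Vendramin \cite{AFGaV}. They found sufficient conditions for type D and
applied them to alternating and sporadic groups, leaving tables of undecided
cases. Vulakh \cite{V} continued the study for the alternating groups.

\subsection{Statement of the main results}

Let $L$ be a non-abelian finite simple group, viewed inside $\Aut L$. We fix
$\alpha\in\Aut L$ and $t\geq2$, and put
\[
A=L\langle\alpha\rangle,\qquad C=C_L(\alpha).
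\]
Let $A\wr\Z/t=A^t\rtimes\langle\tau\rangle$, where
$\tau(x_1,\dots,x_t)\tau^{-1}=(x_2,\dots,x_t,x_1)$. We write
$r_a=(1,\dots,1,a)\tau$ for $a\in A$. The $L^t$-conjugates of $r_\alpha$
form the rack
\[
X=X(L,t,\alpha)=\{(x_1,\dots,x_t)\tau:\ x_1,\dots,x_{t-1}\in L,\
x_1\cdots x_t\in\alpha^L\}.
\]
These are the simple twisted homogeneous racks: the rack $\mathcal C_\ell$
of class $(L,t,\theta)$ in \cite{AFGaV} is isomorphic to
$X(L,t,\ell\theta)$.

Two elements $a,b$ of a group form a \emph{split pair} if they are not
conjugate in $\langle a,b\rangle$. We say that $\alpha$ \emph{splits} if
$\alpha^L$ contains a split pair. This condition does not involve $t$.

\begin{maintheorem}\label{th:1}
Assume that $t\geq3$. Then $X$ is of type D if and only if
\begin{equation}\label{eq:crit}
\alpha\text{ splits}\qquad\text{or}\qquad\gcd(t,|C|)>1 .
\end{equation}
The same holds for $t=2$ if $C$ has odd order, or if $C$ has an element of
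even order at least $6$. For every $t\geq 2$, if \eqref{eq:crit} fails then
all subracks of $X$ are indecomposable.
\end{maintheorem}

Thus for $t\geq3$ the mere existence of a decomposable subrack forces
type~D.

\begin{maintheorem}\label{th:2}
Let $t\geq2$. Assume that $\alpha\in L$, or that $L$ is alternating or
sporadic. Then $X$ fails to be of type D exactly in the following cases:
\begin{enumerate}
\item[(i)] $\alpha=1$ and $\gcd(t,|L|)=1$.
\item[(ii)] $\alpha=1$, $t=2$, and $L$ is one of
\[
\PSL_2(2^f),\quad \Sz(2^{2f+1}),\quad \PSL_2(7),\quad \PSL_2(9),\quad
\PSL_3(4).
\]
\end{enumerate}
\end{maintheorem}

Theorem \ref{th:2} decides every case left in the tables of
\cite{AFGaV,V}. It also covers all groups of Lie type with trivial twist.

\subsection{Proof of the main results}

The method is to find two elements of $X$ whose images in a small nilpotent
section are different, so that they form a split pair. The inequality needed
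for type D is then read off from a single coordinate. The use of
centralizing elements and of conjugate powers goes back to \cite{AFGaV}; in
particular Lemma \ref{le:cent} extends a construction given there. We
assemble the proof from the results of Section \ref{se:new}.

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:2}]\
\begin{enumerate}
\item[(a)] If \eqref{eq:crit} fails, then $X$ has no decomposable subrack,
by Proposition \ref{pr:nosplit}.

\item[(b)] Let $t\geq3$. If $\alpha$ splits, then $X$ is of type D by Lemma
\ref{le:lift}. If $\gcd(t,|C|)>1$, then $X$ is of type D by Lemma
\ref{le:cent} for $t\neq4$, and by Proposition \ref{pr:four} for $t=4$.

\item[(c)] Let $t=2$. If $C$ has an element of even order at least $6$, use
Lemma \ref{le:cent}. If $|C|$ is odd and $\alpha$ splits, use Proposition
\ref{pr:two}. This proves Theorem \ref{th:1}.

\item[(d)] Under the hypothesis of Theorem \ref{th:2}, every $\alpha\neq1$
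splits, by Propositions \ref{pr:altspor} and \ref{pr:lie}. Hence $X$ is of
type D, by (b) if $t\geq3$, and by Propositions \ref{pr:inner} and
\ref{pr:outer} if $t=2$.

\item[(e)] The element $\alpha=1$ does not split, and has $C=L$. So Theorem
\ref{th:1} decides the case $t\geq3$. Proposition \ref{pr:core} decides the
case $t=2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Comments on the cases left open}

\begin{enumerate}
\item[(I)] Our results do not cover the case where $t=2$, $L$ is of Lie
type, $\alpha\notin L$, and $C$ has even order but no element of even order
at least $6$. Proposition \ref{pr:two} gives partial information there.

\item[(II)] We do not list the outer automorphisms of groups of Lie type
that split. If $\alpha\neq1$ has order a power of a prime $\ell$, then
$\alpha$ splits if and only if $\ell$ divides $|L|$, by Lemma
\ref{le:prime} and Sylow's theorem.

\item[(III)] The simple racks with $t=1$ are not considered here.
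\end{enumerate}

\section{Preliminaries}

\subsection{Generalities}

All groups in this subsection are finite. A conjugacy class has a
decomposable subrack if and only if it contains a split pair $r,s$. Indeed,
the classes of $r$ and $s$ in $\langle r,s\rangle$ give a decomposition.
Conversely, both parts of a decomposition are stable under conjugation by
the elements of their union. Hence a class is of type D if and only if it
contains a split pair $r,s$ with
\[
(rs)^2\neq(sr)^2.
\]

\begin{lema}\label{le:nilp}
Let $a,b\in H$. If their images in some quotient of $H$ form a split pair,
then so do $a,b$. This happens whenever the images are different and
generate a nilpotent group.
\end{lema}

\begin{proof}
The first assertion is clear. A nilpotent group generated by two of its
elements which are conjugate in it has cyclic abelianization. It is then
cyclic, and the two elements coincide.
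\end{proof}

In particular $\alpha$ splits if it commutes with another element of
$\alpha^L$. It also splits if it induces an automorphism that splits on
some non-abelian simple $\alpha$-invariant section of $L$.

We shall use the following known results.

\begin{enumerate}
\item[(Z)] An element of prime order $\ell$ in $G$ which commutes with none
of its other conjugates is central modulo $O_{\ell'}(G)$; see \cite{Gl} for
$\ell=2$ and \cite{GR} in general.

\item[(B)] An involution of $G$ outside $O_2(G)$ lies in a dihedral subgroup
of order $2k$ with $k>1$ odd (Baer--Suzuki, \cite[\S3.8]{Gor}).

\item[(A)] Let $S$ be a Sylow subgroup of $G$. Two elements of $S$ which are
conjugate in $G$ are linked by a chain of conjugations, each by an element
of $N_G(Q)$, where $Q\leq S$ contains the element being moved and
$C_S(Q)\leq Q$ (Alperin--Goldschmidt, \cite{Go}).

\item[(F)] A fixed-point-free automorphism leaves invariant a Sylow
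$\ell$-subgroup for each prime $\ell$ \cite[Th. 10.1.2]{Gor}.

\item[(S)] The non-abelian simple groups in which the centralizer of every
involution is a $2$-group are $\PSL_2(2^f)$, $\Sz(2^{2f+1})$, $\PSL_2(9)$,
$\PSL_3(4)$, and $\PSL_2(\ell)$ with $\ell\geq5$ a Fermat or Mersenne prime
\cite{Su1,Su2}.
\end{enumerate}

The classification of the finite simple groups enters the proof of Theorem
\ref{th:2}, but not that of Theorem \ref{th:1}.

\subsection{Wreath products}

Let $r=(x_1,\dots,x_t)\tau$ and $s=(y_1,\dots,y_t)\tau$, with indices read
modulo $t$. Then $(rs)^2=(sr)^2$ if and only if
\begin{equation}\label{eq:coord}
x_iy_{i+1}x_{i+2}y_{i+3}=y_ix_{i+1}y_{i+2}x_{i+3}\qquad\text{for all }i.
\end{equation}
Conjugation by $(h_1,\dots,h_t)$ replaces $x_i$ by $h_ix_ih_{i+1}^{-1}$.
So for $H\leq A$, the $H$-class of $x_1\cdots x_t$ is an invariant of the
class of $r$ in $H\wr\Z/t$. Finally,
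\[
r_\alpha(g_1,\dots,g_t)r_\alpha^{-1}=(g_2,\dots,g_t,\alpha(g_1)),\qquad
r_\alpha^t=(\alpha,\dots,\alpha).
\]

\section{New restrictions on $t$ and $\alpha$}\label{se:new}

We begin with the necessity of \eqref{eq:crit}. The proof reduces to the
Schur--Zassenhaus theorem.

\begin{prop}\label{pr:nosplit}
If $\alpha$ does not split and $\gcd(t,|C|)=1$, then $X$ contains no split
pair.
\end{prop}

\begin{proof}
Let $r,s\in X$; we may take $r=r_\alpha$. Write $s^t=(b_1,\dots,b_t)$, with
$b_i\in\alpha^L$. We may replace $s$ by any $\langle r,s\rangle$-conjugate,
and we choose one with as many $b_i$ equal to $\alpha$ as possible. Suppose
that $b_i\neq\alpha$. Some word in $\alpha$ and $b_i$ conjugates $b_i$ to
$\alpha$. Conjugate $s$ by the same word in $r^t$ and $s^t$. This turns
$b_i$ into $\alpha$ and preserves the coordinates already equal to $\alpha$,
a contradiction. Therefore $s^t=r^t$.

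Now $s=vr$ with $v\in L^t$ commuting with $r^t$, so $v\in C^t$. Hence
$\langle r,s\rangle=M\langle r\rangle$, where
$M=\langle r,s\rangle\cap C^t$ is normal and has order prime to $t$. Let
$\pi$ be the set of prime divisors of $t$. Since $r^t=s^t$, the $\pi'$-parts
of $r$ and $s$ are equal, and so central in $\langle r,s\rangle$. The
$\pi$-parts $r_\pi$ and $s_\pi=vr_\pi$ generate complements to $M$ in
$M\langle r_\pi\rangle$. These complements are conjugate under $M$. As
$r_\pi$ and $s_\pi$ lie in the same coset of $M$, they are conjugate under
$M$ too, and so are $r$ and $s$.
\end{proof}

The next two lemmas produce split pairs in $X$, one for each alternative in
\eqref{eq:crit}.

\begin{lema}\label{le:lift}
Let $H\leq A$, and let $a,b\in\alpha^L\cap H$ be non-conjugate in $H$. If
$t\geq3$, then $X$ is of type D. If $t=2$ and $X$ is not of type D, then
\begin{equation}\label{eq:two}
(n^{-1}b)^2=(na)^2\qquad\text{for all }n\in H\cap L;
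\end{equation}
in particular $a^2=b^2$.
\end{lema}

\begin{proof}
The elements $r_a$ and $r_b$ are not conjugate in $H\wr\Z/t$. If $t\geq3$,
then \eqref{eq:coord} at $i=t-2$ reads $a=b$, which is false. If $t=2$, then
$r_a$ and $(n,n^{-1}b)\tau$ are not conjugate in $H\wr\Z/2$, and
\eqref{eq:coord} at $i=1$ is \eqref{eq:two}.
\end{proof}

\begin{lema}\label{le:cent}
Let $c\in C$ have order $k$ with $\gcd(k,t)>1$. Let $R\leq C_L(c)$ be
$\alpha$-invariant with $R\cap\langle c\rangle=1$, and let $n\in cR$. Then
$X$ is of type D in each of the following cases:
\[
\text{\rm(i) } t\neq2,4;\qquad
\text{\rm(ii) } t=4\text{ and }n^2\neq1;\qquad
\text{\rm(iii) } t=2\text{ and }c^4\neq1.
\]
\end{lema}

\begin{proof}
Put $r=r_\alpha$ and $s=(n,n^{-1},1,\dots,1)r\in X$. We work in
$(\langle c\rangle\times R)^t\langle r\rangle$ modulo $R^t$. There $r$ acts
on $(\Z/k)^t$ as the cyclic shift, and $s=vr$ with $v=(1,-1,0,\dots,0)$. Let
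$M$ be the group of vectors with sum zero. The homomorphism
\[
f:M\to\Z/\gcd(k,t),\qquad f(m)=\textstyle\sum_i i\,m_i,
\]
is invariant under the shift. So each conjugate of $r$ in
$M\langle r\rangle$ has the form $mr$ with $f(m)=0$. Since $f(v)=-1$, the
pair $r,s$ is split.

In cases (i) and (iii) we take $n=c$. Then \eqref{eq:coord} would give
$c=1$ at $i=1$ if $t=3$, and at $i=2$ if $t\geq5$. It would give $c^4=1$ at
$i=1$ if $t=2$. In case (ii) it would give $n^{-1}\alpha=n\alpha$ at $i=1$.
\end{proof}

We now complete the case $t=4$, by a local analysis of $C$ inside $L$.

\begin{prop}\label{pr:four}
If $t=4$ and $|C|$ is even, then $X$ is of type D.
\end{prop}

\begin{proof}
Suppose not, and put $r=r_\alpha$. By Lemma \ref{le:lift}, $\alpha$ does not
split. By Lemma \ref{le:cent}\,(ii), $C$ has no element of order $4$, and
\begin{equation}\label{eq:odd}
\parbox{0.8\textwidth}{no involution of $C$ centralizes a non-trivial
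$\alpha$-invariant subgroup of $L$ of odd order.}
\end{equation}

(a) Let $i,j\in C$ be involutions and $s=(i,1,j,ji)r\in X$. Apply in each
coordinate the homomorphism $\langle i,j\rangle\to\Z/2$ sending $i$ and $j$
to the generator. The images of $r$ and $s$ are different. They generate a
nilpotent group, because the image of $r^4$ is central. So $r,s$ is a split
pair, and \eqref{eq:coord} in the first coordinate gives $ji=ij$. Thus $C$
has an elementary abelian normal Sylow $2$-subgroup $E\neq1$. By
\eqref{eq:odd}, $C_C(c)=E$ for all $1\neq c\in E$.

(b) If $g\in L$ and $g\alpha g^{-1}\in E\alpha$, then $g\in C$, since
$\alpha$ commutes with none of its other conjugates. Let $K=C_L(E)$. As
$K\cap C=E$, it follows that $\alpha$ is fixed-point-free on $K/E$. The
preimage of an invariant subgroup of odd order of $K/E$ has the form
$E\times R$, with $R$ invariant. So (F) and \eqref{eq:odd} show that $K$ is
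a $2$-group.

(c) We claim that $K=E$. Otherwise let $Q/E$ be a minimal non-trivial
$\alpha$-invariant subgroup of $K/E$. It is an irreducible
$\mathbb F_2\langle\alpha\rangle$-module, so the $2$-part $\alpha_2$ of
$\alpha$ acts trivially on it. The map $g\mapsto g^{-1}\alpha_2(g)$ induces
an $\alpha$-equivariant homomorphism $Q/E\to E$. This is trivial, because
$\alpha$ centralizes $E$ and is fixed-point-free on $Q/E$. Hence
$\alpha|_Q$ has odd order, and some power $\beta$ of it satisfies
$\beta^4=\alpha|_Q$. Put
\[
\delta(g)=(g,\beta(g),\beta^2(g),\beta^3(g)),\qquad \Delta=\delta(Q).
\]
Then $r\delta(g)r^{-1}=\delta(\beta(g))$, and both $\Delta$ and $E^4$ are
normal in $E^4\Delta\langle r\rangle$. Choose $g\in Q\setminus E$ and
$1\neq c\in E$, and let
\[
s=\delta(g)\,(c,c,1,1)\,r\,\delta(g)^{-1}\in X.
\]
Modulo $\Delta$, the elements $r$ and $s$ are different and generate a
nilpotent group. So they form a split pair. Modulo $E^4$, write
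$\Delta E^4/E^4\simeq Q/E$ additively. Then $s=wr$ with $w=(1+\beta)g$, and
$(rs)^2$ differs from $(sr)^2$ by
\[
(1+\beta^2)(1+\beta)w=(1+\beta)^4g=(1+\alpha)g\neq0.
\]
So $X$ is of type D, a contradiction.

(d) For $g\in N_L(E)$ we have $g\alpha g^{-1}\alpha^{-1}\in K=E$, so
$N_L(E)=C$ by (b). Thus $E$ is a Sylow $2$-subgroup of its normalizer, and
hence of $L$. Let $1\neq c\in E$. The normalizer of $E$ in $C_L(c)$ is
$C_C(c)=E$. By Burnside's transfer theorem $C_L(c)$ has a normal
$2$-complement, which is trivial by \eqref{eq:odd}. So $C_L(c)=E$, and (S)
gives $L\simeq\PSL_2(2^f)$, with $C$ a Borel subgroup. Only the identity of
$\Aut L$ centralizes a Borel subgroup. Then $C=L$, which is absurd.
\end{proof}

For $t=2$, an element $\alpha$ that splits can escape type D only if its
centralizer is very small.

\begin{prop}\label{pr:two}
Let $t=2$. If $\alpha$ splits and $X$ is not of type D, then $C$ is a
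non-trivial $2$-group of exponent at most $4$.
\end{prop}

\begin{proof}
Let $\alpha,b$ be a split pair in $\alpha^L$. By Lemma \ref{le:lift},
$\alpha^2=b^2$, so $\alpha$ inverts $d=\alpha^{-1}b\in L$. Conjugation by
$d^{-j}$ takes $\alpha$ and $b$ to $\alpha d^{2j}$ and $\alpha d^{2j+1}$.
Hence $d$ has even order and $\alpha\langle d\rangle\subseteq\alpha^L$. The
involution $c$ of $\langle d\rangle$ lies in $C$. Apply \eqref{eq:two} to
$\alpha$ and $\alpha c$ in $H=C_A(\alpha)$. We get $cn^{-1}c=n^3$ for all
$n\in C$. Conjugating twice by $c$ gives $n^8=1$. Elements of order $8$ are
excluded by Lemma \ref{le:cent}\,(iii).
\end{proof}

We turn to the proof that $\alpha\neq 1$ splits in the situation of Theorem
\ref{th:2}. Elements of prime power order are handled by (Z).

\begin{lema}\label{le:prime}
If $\alpha\neq1$ has order a power of a prime $\ell$ dividing $|L|$, then
$\alpha$ splits.
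\end{lema}

\begin{proof}
Otherwise, by Lemma \ref{le:nilp}, no $\ell$-subgroup of $A$ contains two
elements of $\alpha^L=\alpha^A$. In particular each conjugate of $\alpha$ is
central in every $\ell$-subgroup containing it. Let $z=\alpha^k$ have order
$\ell$, and let $z'=gzg^{-1}$ commute with $z$. A Sylow $\ell$-subgroup of
$C_A(z)$ containing $z'$ also contains a conjugate $a$ of $\alpha$ with
$a^k=z$. Then $a$ and $g\alpha g^{-1}$ both lie in $C_A(z')$. Some
$C_A(z')$-conjugate of $g\alpha g^{-1}$ lies in an $\ell$-subgroup together
with $a$, and so equals $a$. Taking $k$-th powers gives $z'=z$. This
contradicts (Z), since $O_{\ell'}(A)=Z(A)=1$.
\end{proof}

For alternating and sporadic groups, a conjugate power of $\alpha$ almost
always suffices.

\begin{prop}\label{pr:altspor}
Let $\alpha\neq1$. If $L$ is alternating or sporadic, or if $L$ is the Tits
group and $\alpha\in L$, then $\alpha$ splits.
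\end{prop}

\begin{proof}
Here $|A:L|\leq2$. By Lemma \ref{le:prime} we may assume that the order of
$\alpha$ is not a prime power.

Let $L=\mathbb A_n$ and $\alpha\in\mathbb S_n$. All generators of
$\langle\alpha\rangle$ are conjugate in $\mathbb S_n$. They fall into at
most two $L$-classes, and into one if the order is even. If the order is
odd, there are more than two generators. In either case $\alpha$ is
$L$-conjugate to another generator. For $n=6$ there remain the elements of
order $10$ of $\PGL_2(9)$, which are real.

For the other groups, the character tables \cite{At} show that $\alpha$ is
conjugate to another generator of $\langle\alpha\rangle$, except possibly
when it has order $6$. The Tits group has a single class of elements of
order $6$. Let $L$ be sporadic, and suppose that $\alpha$ has order $6$ and
does not split. Put $K=C_L(\alpha^3)$. Then $\alpha^2$ commutes with none of
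its other $K$-conjugates. By (Z), $K/O_{3'}(K)$ has a central element of
order $3$. This is not the case for any involution $\alpha^3\in\Aut L$, by
the list of centralizers in \cite[Table 5.3]{GLS}.
\end{proof}

For groups of Lie type we use the Jordan decomposition. We refer to
\cite{MT} for the standard facts on algebraic groups.

\begin{prop}\label{pr:lie}
Let $L$ be of Lie type, other than the Tits group. Then every
$1\neq\alpha\in L$ splits.
\end{prop}

\begin{proof}
Write $L=G/Z$, where $G=\bG^F$, $\bG$ is simple and simply connected in
characteristic $p$, $F$ is a Steinberg endomorphism, and $Z=Z(\bG)^F$. We
regard $\operatorname{PSp}_4(3)$ as $\PSU_4(2)$. On the real span of the
characters or cocharacters of an $F$-stable maximal torus, $F$ acts as
$q\phi$, with $q>1$ real and $\phi$ an isometry of finite order.

Suppose that $\alpha=xZ$ does not split. By Lemma \ref{le:prime}, its order
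is not a prime power. Let $x=\sigma u$ be the Jordan decomposition, so that
$\sigma\notin Z$. The group $\bH=C_\bG(\sigma)$ is connected and reductive.
Choose an $F$-stable Borel subgroup $\bT\bU$ of $\bH$, with $\bT$ an
$F$-stable maximal torus and $u\in\bU^F$. Let $T=\bT^F$, and let $W$ be the
Weyl group of $\bG$ with respect to $\bT$. Every element of $W^F$ has a
representative in $N_G(\bT)$.

\begin{claim}\label{cl:1}
$N_G(\bT)$ centralizes $\sigma Z$. Moreover, $\sigma Z$ is conjugate in $L$
to none of its other powers.
\end{claim}

Let $Y$ be the space of real cocharacters of $\bT$ fixed by $\phi$. By
averaging, $Y$ meets the open chamber defined by the roots of $\bU$. Choose
$\lambda\in Y$ in this chamber such that every root of $\bG$ vanishing at
$\lambda$ vanishes on $Y$. The roots positive at $\lambda$ define an
$F$-stable unipotent group $\bV\geq\bU$, normalized by $\bT$.

Let $g\in N_G(\bT)$. It preserves $Y$, so no root of $g\bH g^{-1}$ vanishes
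at $\lambda$. Hence $(\bV\cap g\bH g^{-1})^F$ is a Sylow $p$-subgroup of
$C_G(g\sigma g^{-1})$. It follows that $x\in\sigma\bV^F$ has a conjugate in
$g\sigma g^{-1}\bV^F$. Lemma \ref{le:nilp}, applied to $T\bV^F/Z\to T/Z$,
gives $g\sigma g^{-1}\in\sigma Z$.

An element of $G$ normalizing $\langle\sigma\rangle Z$ normalizes $\bH$.
After multiplication by an element of $\bH^F$ it normalizes $\bT$. This
gives the second assertion.

\begin{claim}\label{cl:2}
If $-1\in W$, then $\sigma^2\in Z$. If $-1\notin W$, then there are
$w\in W$ and $\varepsilon=\pm1$ such that $F(h)=w(h)^{\varepsilon q}$ on
$\bT$. In this case $w(\sigma)\in\sigma Z$ and
$\sigma^{q-\varepsilon}\in Z$.
\end{claim}

The first assertion follows from Claim \ref{cl:1}. If $-1\notin W$, the type
is $A_n$ with $n\geq2$, $D_n$ with $n$ odd, or $E_6$. Every automorphism of
the root system then lies in $\pm W$, which gives $w$ and $\varepsilon$. We
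have $w\in W^F$ and $w^{-1}(\sigma)=\sigma^{\varepsilon q}$, so Claim
\ref{cl:1} applies again.

\medbreak
(I) Assume that $u=1$. By Claim \ref{cl:2}, $-1\notin W$ and
$q-\varepsilon$ has two prime divisors; so $q\geq5$.

Let $\ell$ be a prime dividing the order of $\alpha$. Write
$\sigma=\sigma_\ell\sigma_{\ell'}$ and $\bM=C_\bG(\sigma_{\ell'})$. The
group $O^{p'}(\bM^F)$ is a central product of quasisimple groups $K_i$, each
normal in $\bM^F$. Each $K_i/Z(K_i)$ has a section $\PSL_2(q^a)$, so its
order is divisible by $\ell$. Now $\sigma$ acts on $K_i$ as $\sigma_\ell$
does. By Lemma \ref{le:prime} it acts trivially on $K_i/Z(K_i)$, and hence
on $K_i$. An element of $\bM$ centralizing all the $K_i$ is central in
$\bM$, cf. \cite[Th. 2.2.6]{GLS}. Thus $\bM=\bH$.

Write $w(\sigma)=\sigma z$ with $z\in Z$. The order of $z$ divides that of
$\alpha$. If $k$ is the order of $z_{\ell'}$, then $w^k$ fixes
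$\sigma_{\ell'}$. Since $\bM=\bH$, it fixes $\sigma$, so $z_\ell=1$. This
holds for all $\ell$ as above, so $z=1$ and $w$ lies in the Weyl group of
$\bH$.

Twisting $\bT$ by $w^{-1}$ inside $\bH$, we get an $F$-stable maximal torus
$\bT'\ni\sigma$ on which $F(h)=h^{\varepsilon q}$. Then $N_G(\bT')$ induces
the whole Weyl group. The resulting conjugates of $\sigma$ commute with
$\sigma$, so they lie in $\sigma Z$. For the reflection in a root $\beta$
this says that $\beta^\vee(\beta(\sigma))\in Z$. Evaluating a root $\gamma$
with $\langle\gamma,\beta^\vee\rangle=-1$, we find $\beta(\sigma)=1$. So
$\sigma$ is central, a contradiction.

\medbreak
(II) Assume that $u\neq1$. The conjugates of $x$ under $T\bU^F$ lie in the
nilpotent group $\langle\sigma\rangle\times\bU^F$. By Lemma \ref{le:nilp},
$u$ is central in $\bU^F$ and commutes with $T$. So some root $\beta$ of
$\bH$ is trivial on $T$; that is, $\beta=(F-1)\chi$ for a weight
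$\chi\neq0$. Choose a long root $\gamma$ with
$\langle\chi,\gamma^\vee\rangle\neq0$. Then
\[
|\gamma|\geq|\beta|\geq(q-1)|\chi|\geq(q-1)|\gamma|/2 .
\]
Hence $q\leq3$. If $q=3$, then $\beta$ is long and $\gamma=\pm2\chi$, which
happens only in type $C_n$. If $q<3$, then $p=2$ and $\sigma$ has odd order.
Claim \ref{cl:2} then forces $-1\notin W$, $q=2$, $\varepsilon=-1$, and
$\sigma Z$ of order $3$.

Four families remain. In the classical ones, let $M$ be the natural module.
We use that the centre of a Sylow $p$-subgroup of $\Sp_{2m}(3)$ or
$\GU_m(2)$ consists of transvections and the identity.

\smallbreak
(a) $G=\Sp_{2n}(3)$, $n\geq3$. We have $\sigma^2=\pm1$. Since $\bH$ has a
long root, $\sigma$ has an eigenvalue $\pm1$; so $\sigma^2=1$. Thus $M$ is
an orthogonal sum of $n$ copies of a symplectic plane, and $x$ acts on each
by a matrix $\pm\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$.
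Both signs occur. Interchanging two planes with different signs gives a
conjugate of $x$ commuting with $x$. It is not $\pm x$, because $n\geq3$.

\smallbreak
(b) $G=\SU_n(2)$, $n\geq4$. If $\sigma^3\neq1$, the centralizer of $\sigma$
in $\GU_n(2)$ is $\GU_{n/3}(8)$. Then $x$ induces a non-trivial automorphism
of $2$-power order of the simple group $\PSU_{n/3}(8)$, and Lemma
\ref{le:prime} applies.

Let $\sigma^3=1$. Then $M$ is an orthogonal sum of eigenlines of $x$, and of
planes on which $x$ is a scalar times a transvection. There is at least one
such plane $M_1$, and different planes carry different scalars. If two of
the lines have different eigenvalues, interchange them. Otherwise there is a
second plane $M_2$, which is either of the same kind or a sum of two of the
lines. Interchange $M_1$ and $M_2$ by an isometry, matching the
transvections if there are two. These interchanges have determinant $1$. In
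each case we get a conjugate of $x$ which commutes with $x$. It is not in
$xZ$, as it differs from $x$ and $|Z|$ is odd.

\smallbreak
(c) $G=\Omega^-_{2n}(2)$, $n\geq5$ odd. Here $Z=1$, and $\sigma$ makes
$[M,\sigma]$ a hermitian space over $\mathbb F_4$. Conjugation of
coordinates in an orthonormal basis inverts $\sigma$; on each
$\mathbb F_4$-line it is a reflection. If $\sigma$ fixes a non-zero vector,
it commutes with a reflection. Then $\sigma$ is real in $G$, against Claim
\ref{cl:1}. Otherwise $C_G(\sigma)=\GU_n(2)$ and $u$ is a unitary
transvection. Take a non-degenerate $\mathbb F_4$-plane fixed pointwise by
$u$. Conjugation of coordinates on this plane alone lies in $G$. It takes
$x$ to a different element commuting with $x$.

\smallbreak
(d) $L={}^2E_6(2)$. All elements of order $3$ of $L$ are real \cite{At},
against Claim \ref{cl:1}.

\smallbreak
Each case gives a contradiction.
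\end{proof}

It remains to finish the case $t=2$. We first record what happens inside a
Sylow $2$-subgroup.

\begin{lema}\label{le:sylow}
Let $t=2$ and assume that $X$ is not of type D. Let $S$ be a Sylow
$2$-subgroup of $A$ with $\alpha\in S$, and let $N=S\cap L$. Then:
\begin{enumerate}
\item[(i)] all elements of $\alpha^L\cap S$ have the same square;
\item[(ii)] $[\alpha,N]\leq Z(N)$;
\item[(iii)] $\alpha$ inverts $n^2$ for every $n\in N$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $b\in\alpha^L\cap S$ and $n\in N$. The elements $r_\alpha$ and
$(n,n^{-1}b)\tau$ lie in a $2$-group, so they are equal or form a split
pair. In both cases $(n^{-1}b)^2=(n\alpha)^2$. Taking $n=1$ gives (i), and
taking $b=\alpha$ gives (iii). Comparing a general $b$ with $b=\alpha$, we
get $(kd)^2=k^2$ for $d=\alpha^{-1}b\in N$ and all $k\in N\alpha$. So every
element of $N\alpha$ inverts $d$, and $N$ centralizes $d$. This proves (ii).
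\end{proof}

Inner automorphisms are now discarded by means of a dihedral section.

\begin{prop}\label{pr:inner}
If $t=2$ and $1\neq\alpha\in L$, then $X$ is of type D.
\end{prop}

\begin{proof}
Suppose not. Since $\alpha$ splits and lies in $C$, it has order $2$ or $4$
by Proposition \ref{pr:two}. We claim that there is a section $H/Q$ of $L$,
with $\alpha\in H$, in which $\alpha Q$ is an involution outside
$O_2(H/Q)$. If $\alpha^2=1$, take $H=L$ and $Q=1$.

Let $\alpha$ have order $4$, and let $S\ni\alpha$ be a Sylow $2$-subgroup.
By Lemma \ref{le:sylow}\,(i), $z=\alpha^2$ lies in $Z(S)$. By (Z), $z$ has
another conjugate in $S$. By (A), there are $Q\leq S$ with $C_S(Q)\leq Q$
and $g\in H:=N_L(Q)$ with $gzg^{-1}\neq z$. Since
$[\alpha,S]\leq Z(S)\leq Q$, we have $\alpha\in H$; also $\alpha^2\in Q$. If
$\alpha Q\in O_2(H/Q)$, then $\alpha$ and $g\alpha g^{-1}$ lie in a common
$2$-subgroup and have different squares. This contradicts Lemma
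\ref{le:sylow}\,(i), and the claim follows.

By (B), there is a conjugate $b$ of $\alpha$ such that
$\langle\alpha,b\rangle$ maps onto a dihedral group of order $2k$, $k>1$
odd, with $\alpha$ and $b$ going to generating reflections. Let
$r=(1,\alpha)\tau$ and $s=(b,1)\tau$. Their images in $\Z/2\wr\Z/2$ are
different, so they form a split pair. But \eqref{eq:coord} at $i=1$ reads
$1=(b\alpha)^2$, which fails in the dihedral group.
\end{proof}

Next come the outer automorphisms of alternating and sporadic groups.

\begin{prop}\label{pr:outer}
If $t=2$, $L$ is alternating or sporadic, and $\alpha\notin L$, then $X$ is
of type D.
\end{prop}

\begin{proof}
Suppose not. By Propositions \ref{pr:altspor} and \ref{pr:two}, $C$ is a
$2$-group of exponent at most $4$. As $\alpha^2\in C$, $\alpha$ is a
$2$-element.

(I) Let $L$ be sporadic. Each sporadic group with an outer automorphism has
elements of order $8$, and all its elements of order $4$ are real
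\cite{At}. Let $N$ be as in Lemma \ref{le:sylow}, and let $n\in N$ have
order $8$. Then $\alpha n\alpha^{-1}=nd$ with $d\in Z(N)$, and
$n^2d^2=n^{-2}$. So $d$ has order $4$. But an element of order $4$ in the
centre of a Sylow $2$-subgroup is not real.

(II) Let $L=\mathbb A_n$. By Lemma \ref{le:lift}, a conjugate of $\alpha$
commuting with $\alpha$ has the same square. Also, if $\alpha$ is real of
order $4$, it lies in no Frobenius subgroup $H\leq A$ of order $20$. Indeed,
an $H$-conjugate $b\notin\langle\alpha\rangle$ of $\alpha^{-1}$ is not
$H$-conjugate to $\alpha$, and $b^2\neq\alpha^2$.

Suppose that $\alpha\in\mathbb S_n$. It is real, so $\alpha^4=1$. Since $C$
is a $2$-group, each cycle length occurs at most twice. As $\alpha$ is odd
and $n\geq5$, its non-trivial cycles have lengths $(4)$, $(4,2,2)$ or
$(4,4,2)$. In the first case $\alpha$ lies in a Frobenius group of order
$20$. In the second, $(1\,2\,3\,4)(5\,7)(6\,8)$ and
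$(1\,3)(2\,4)(5\,6\,7\,8)$ commute and have different squares. In the third,
$C$ has an element of order $8$.

There remains $n=6$, with $A=\PGL_2(9)$ or $M_{10}$. If $\alpha$ has order
$2$, then $A=\PGL_2(9)$ and $|C|=10$. If it has order $4$, then $A=M_{10}$,
and $\alpha$ is real and lies in a Frobenius group of order $20$. If it has
order $8$, it is conjugate to $\alpha^{-1}$ or to $\alpha^3$, whose square
is not $\alpha^2$. All these possibilities have been excluded.
\end{proof}

The last case is a direct computation.

\begin{prop}\label{pr:core}
$X(L,2,1)$ fails to be of type D exactly for the groups listed in Theorem
\ref{th:2}\,{\rm(ii)}.
\end{prop}

\begin{proof}
Up to conjugation, a pair in $X$ consists of the involutions $r=\tau$ and
$s=(n,n^{-1})\tau$, with $n\in L$. The product $rs$ has the same order as
$n$. The pair is split if and only if this order is even, and
$(rs)^2\neq(sr)^2$ if and only if $n^4\neq1$. So $X$ is not of type D
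exactly when $L$ has no element of even order at least $6$. Equivalently,
$L$ occurs in (S) and has no element of order $8$. The latter condition
removes from (S) just the groups $\PSL_2(\ell)$ with $\ell\geq17$.
\end{proof}

\end{document}
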